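\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Groverian Measure of an Arbitrary Pure Three-Qubit State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Groverian measure of every pure three-qubit state is determined in terms
of the five local-unitary invariants. The inverse of the maximal overlap with
product states is the supremum of one explicit function of one real variable.
The supremum is located either at the only root of an explicit octic on a
half-line or at the end point of that half-line, so no candidates have to be
compared. In the first case the nearest product state is unique, and in the
second the measure has a closed form. For types 4 and 5, left open by Jung
{\it et al.}, the octic reduces to a quintic or a sextic. The Galois groups
are $S_8$, $S_5$ and $S_6$, respectively. Hence these degrees cannot be
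lowered, and no formula by radicals exists for general states or for any of
these types. We also find the largest Groverian measure compatible with each
value of the three-tangle.
\end{abstract}

\maketitle

\section{Introduction}

A natural way to quantify the entanglement of a pure state is to ask how well
a product state can approximate it. This leads to the geometric
measure\cite{geometric} and to its operational version, the Groverian
measure\cite{biham}; see Ref.\cite{review} for a recent review. For three
qubits the latter is $G(\psi)=\sqrt{1-P_{max}}$, with
\begin{equation}
P_{max}=\max_{|q_1\rangle,|q_2\rangle,|q_3\rangle}
|\langle q_1|\langle q_2|\langle q_3|\psi\rangle|^2 .
\end{equation}

Jung, Hwang, Park, Tamaryan and Tamaryan\cite{jung} asked how $P_{max}$
depends on the local-unitary (LU) invariants $J_1,\dots,J_5$ of Ac\'in
{\it et al.}\cite{acin}. Building on Refs.\cite{tama07,tama08}, they answered
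the question for types 1, 2 and 3 of the classification in Ref.\cite{acin} and
for one three-parameter family. Types 4 and 5 and the general state were left
open.

Several advances followed. Hilling and Sudbery\cite{hilling} showed that
$P_{max}$ satisfies an equation of degree $12$. Its largest real root need not
be $P_{max}$, because a root may have no product state attached to it, and
they solved it for the family of Ref.\cite{tama08}. Chen, Xu and
Zhu\cite{chen} treated the symmetric states. They also reduced the general
problem to a maximization over two variables, or over one variable for a
four-parameter subfamily, and proved the conjecture\cite{twp} that the W state
has the smallest $P_{max}$. The value for a given state can be obtained
numerically by semidefinite programming\cite{zhang}. Stationary points of such
problems are counted by the Euclidean and Hermitian distance degrees; in
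particular a generic real $2\times2\times2$ tensor has six singular
triples\cite{degree}. To our knowledge none of these works expresses $P_{max}$
of a general state through the invariants, identifies the relevant root in
advance, or decides whether a solution by radicals exists.

The purpose of this paper is to settle these three questions. The main result
is that every normalized pure three-qubit state satisfies
\begin{equation}
\label{main}
\boxed{\;
\frac{1}{P_{max}}=\sup_{z>J_4}\Phi(z),\qquad
\Phi(z)=\frac{2\sqrt{(z+J_1)(z+J_2)(z+J_3)}-z-J_5}{z\,(z-J_4)}\;}
\end{equation}
and that $\Phi$ has at most one stationary point on this half-line.

The plan is the following. In section II the two-qubit result is used to turn
the problem into the positivity of a function on one Bloch sphere. In section
III this function is written in terms of LU-invariants. In section IV we prove
Eq.(\ref{main}), locate the supremum, go through the five types, and show that
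the resulting equations cannot be solved by radicals. Table I collects these
results. In section V we treat the states whose supremum lies at the end point
and derive the sharp bounds on $P_{max}$ at fixed three-tangle. Section VI
concludes. Two computations are placed in the appendices.

\section{Two Qubit: Reduction to One Sphere}

An unnormalized two-qubit vector is a $2\times2$ matrix $X$. By the Schmidt
decomposition, its maximal squared overlap with product states is the larger
eigenvalue of $X^\dagger X$.

For a three-qubit state let $X(\vec s)$ be the matrix of
$\langle q_1|\psi\rangle$, where the unit vector $\vec s$ is the Bloch vector
of $|q_1\rangle$. The phase of $|q_1\rangle$ plays no role. Then $P_{max}$ is
the largest eigenvalue that $X^\dagger X$ takes on the sphere. For real $t$
define
\begin{equation}
h_t(\vec s)=4\det(t-X^\dagger X)
=4t^2-4t\,\mbox{Tr}X^\dagger X+4|\det X|^2 .
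\end{equation}
This function is positive if $t<0$ or $t>P_{max}$. For $t=P_{max}$ its zeros
are the Bloch vectors of the first factors of the nearest product states.

Suppose conversely that $t>0$ and that $h_t$ is positive on the whole sphere.
Since $\det X$ is a quadratic form in the two complex components of
$\langle q_1|$, it vanishes at some point. There one eigenvalue of
$X^\dagger X$ is zero, so $h_t>0$ forces both eigenvalues to lie below $t$.
The sphere is connected and $t$ is nowhere an eigenvalue, so they lie below
$t$ everywhere. Thus, for $t>0$,
\begin{equation}
\label{criterion}
t>P_{max}\quad\Longleftrightarrow\quad
h_t(\vec s)>0\ \mbox{ for all }|\vec s|=1 .
\end{equation}

\section{Local Unitary Invariants}

Every pure three-qubit state is LU-equivalent to\cite{acin}
\begin{equation}
\label{state}
|\psi\rangle=\lambda_0|000\rangle+\lambda_1e^{i\varphi}|100\rangle
+\lambda_2|101\rangle+\lambda_3|110\rangle+\lambda_4|111\rangle ,
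\end{equation}
where $\lambda_i\ge0$, $\sum_i\lambda_i^2=1$ and $0\le\varphi\le\pi$. With
$\delta=\lambda_1\lambda_4e^{i\varphi}-\lambda_2\lambda_3$ the invariants are
\begin{gather}
J_1=|\delta|^2,\qquad J_2=\lambda_0^2\lambda_2^2,\qquad
J_3=\lambda_0^2\lambda_3^2,\qquad J_4=\lambda_0^2\lambda_4^2,\nonumber\\
J_5=\lambda_0^2(J_1+\lambda_2^2\lambda_3^2-\lambda_1^2\lambda_4^2).
\end{gather}
Here $4J_1$, $4J_2$, $4J_3$ are the squared concurrences of the three pairs,
and $\tau=4J_4$ is the three-tangle\cite{ckw}. A permutation of the qubits
permutes $J_1,J_2,J_3$ and leaves $J_4,J_5$ fixed\cite{acin}.

We write $K=J_1+J_4$ and
\begin{equation}
p(z)=(z+J_1)(z+J_2)(z+J_3)=z^3+I_1z^2+I_2z+I_3 .
\end{equation}
Two combinations known from the description of the allowed range of the
invariants\cite{acin,song} will be needed. Substitution shows that both are
squares:
\begin{align}
\label{gamma}
\Gamma&\equiv4I_3-J_5^2
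=(2\lambda_0^2\lambda_1\lambda_2\lambda_3\lambda_4\sin\varphi)^2,\\
\label{delta}
\Delta&\equiv(J_4+J_5)^2-4p(J_4)=(J_4+J_5-2K\lambda_0^2)^2 .
\end{align}
In particular $|J_5|\le2\sqrt{p(0)}$, and hence
\begin{equation}
\label{positive}
2\sqrt{p(z)}+z+J_5>0\qquad(z>0).
\end{equation}

Let $\vec r$ be the Bloch vector of the reduced state of the first qubit. It
is shown in appendix A that for every state there is an orthonormal frame in
which, on the unit sphere,
\begin{equation}
\label{frame}
2\,\mbox{Tr}X^\dagger X=1+\vec r\cdot\vec s,\qquad
4|\det X|^2=(\sqrt K+\sqrt{J_1}\,s_1)^2-J_4s_2^2 .
\end{equation}
It is also shown there that the components of $\vec r$ in this frame obey
\begin{gather}
\label{r1}
\sqrt{KJ_1}\,r_1=J_1-J_5,\\
\label{partial}
R(z)\equiv4-\frac{r_1^2}{z+J_1}-\frac{r_2^2}{z-J_4}-\frac{r_3^2}{z}
=\frac{4p(z)-(z+J_5)^2}{z(z-J_4)(z+J_1)} .
\end{gather}
From now on $h_t$ denotes the quadratic polynomial on $\mathbb R^3$ given by
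Eq.(\ref{frame}), namely
\begin{equation}
h_t(\vec s)=4t^2-2t(1+\vec r\cdot\vec s)
+(\sqrt K+\sqrt{J_1}\,s_1)^2-J_4s_2^2 .
\end{equation}

\section{Calculation of $P_{max}$}

\subsection{General Formula}

We use Finsler's lemma\cite{finsler}: if $A$ and $B$ are real quadratic forms
on $\mathbb R^n$, and $A(y)>0$ for every $y\neq0$ with $B(y)=0$, then $A+zB$
is positive definite for some real $z$. Multipliers of this kind are classical
for quadratic functions on a sphere\cite{golub} and for maps preserving the
Lorentz cone\cite{loewy}. What is special here is that the resulting condition
factorizes in terms of the $J_i$.

Adding the constraint to $h_t$ gives
\begin{equation}
\label{lagrange}
h_t(\vec s)+z(|\vec s|^2-1)
=\sum_{i=1}^3(d_is_i^2-2w_is_i)+4t^2-2t+K-z,
\end{equation}
where
\begin{equation}
(d_1,d_2,d_3)=(z+J_1,\ z-J_4,\ z),\qquad
(w_1,w_2,w_3)=(tr_1-\sqrt{KJ_1},\ tr_2,\ tr_3).
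\end{equation}
All $d_i$ are positive exactly when $z>J_4$. In that case the minimum of
Eq.(\ref{lagrange}) over $\mathbb R^3$ is taken at $s_i^*=w_i/d_i$ and equals
\begin{equation}
\label{M1}
M(z,t)=4t^2-2t+K-z-\sum_i\frac{w_i^2}{d_i}.
\end{equation}
Collecting powers of $t$ and using Eq.(\ref{r1}), we get
\begin{equation}
M=R(z)\,t^2-\frac{2(z+J_5)}{z+J_1}\,t-\frac{z(z-J_4)}{z+J_1}.
\end{equation}
By Eq.(\ref{partial}) this is $-F_t(z)/(d_1d_2d_3)$, with the quartic
\begin{equation}
\label{quartic}
F_t(z)=\left[z(z-J_4)+t(z+J_5)\right]^2-4t^2p(z).
\end{equation}
Factorizing the difference of squares yields
\begin{equation}
\label{M2}
M(z,t)=\frac{\left[t\Phi(z)-1\right]
\left[z(z-J_4)+t\left(2\sqrt{p(z)}+z+J_5\right)\right]}{z+J_1}.
\end{equation}
For $t>0$ and $z>J_4$ the second bracket is positive by Eq.(\ref{positive}).
So $M$ has the sign of $t\Phi(z)-1$.

Now fix $t>0$. If $\Phi(z)>1/t$ for some $z>J_4$, then $h_t\ge M>0$ on the
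sphere, and Eq.(\ref{criterion}) gives $t>P_{max}$.

Conversely, let $t>P_{max}$. Let $A(s_0,\vec s)$ be the quadratic form with
$A(1,\vec s)=h_t(\vec s)$, and let $B=|\vec s|^2-s_0^2$. A nonzero vector with
$B=0$ has $s_0\ne0$, so $A$ is positive on it. By Finsler's lemma some $A+zB$
is positive definite. For this $z$ all $d_i$ are positive and $M>0$, which
means $z>J_4$ and $\Phi(z)>1/t$.

Thus $1/t<1/P_{max}$ holds if and only if $1/t<\sup\Phi$. This proves
Eq.(\ref{main}), with no genericity assumption on the state.

One consequence can be read off directly. Among states of equal three-tangle,
the Groverian measure is non-decreasing in each of $J_1,J_2,J_3$ and
non-increasing in $J_5$.

\subsection{Location of the Supremum}

Differentiation gives
\begin{equation}
\label{derivative}
\frac{d}{dz}\,\frac{\pm2\sqrt p-z-J_5}{z(z-J_4)}
=\frac{V\mp U/\sqrt p}{z^2(z-J_4)^2},
\end{equation}
where
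\begin{align}
U&=2(2z-J_4)p-z(z-J_4)p'\nonumber\\
&=z^4+(2I_1+J_4)z^3+3I_2z^2+(4I_3-I_2J_4)z-2I_3J_4,\\
V&=z^2+2J_5z-J_4J_5 .
\end{align}
Every stationary point of $\Phi$ is therefore a root of the monic octic
\begin{equation}
\label{octic}
E(z)=U(z)^2-p(z)V(z)^2 .
\end{equation}

Let $z_*>J_4$ be any root of $E$. We first find $t\neq0$ such that
\begin{equation}
\label{double}
M(z_*,t)=\partial_zM(z_*,t)=0 .
\end{equation}
The point $z_*$ is stationary for one of the two functions in
Eq.(\ref{derivative}), and the stationary value is not zero. For the lower
sign this follows from Eq.(\ref{positive}). For the upper sign write
$\Phi=(z+J_1)R/(2\sqrt p+z+J_5)$ and note that $R'=\sum_ir_i^2/d_i^2>0$
wherever $R=0$. Take $t$ to be the inverse of the stationary value. Then one
of the brackets in Eq.(\ref{M2}) vanishes at $z_*$ together with its
derivative, which gives Eq.(\ref{double}).

By Eq.(\ref{M1}), $\partial_zM=|\vec s^{\,*}|^2-1$. Hence $\vec s^{\,*}$ is a
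unit vector, and on the sphere Eq.(\ref{lagrange}) becomes
\begin{equation}
\label{squares}
h_t(\vec s)=\sum_id_i\,(s_i-s_i^*)^2 .
\end{equation}
Since $h_t$ has a zero on the sphere, $t$ is positive. So the upper sign holds
and $t=1/\Phi(z_*)$.

Moreover $\vec w\ne0$, so Eq.(\ref{M1}) is strictly concave in $z$. Therefore
$M(z,t)<0$, that is $\Phi(z)<\Phi(z_*)$, at every other $z>J_4$. It follows
that $t=P_{max}$ and that $E$ has no second root above $J_4$. By
Eq.(\ref{squares}) the first factor of a nearest product state is unique, with
Bloch vector $\vec s^{\,*}$. Since $E$ is unchanged by permutations of the
qubits, the other two factors are unique as well.

If $E$ has no root above $J_4$, then $\Phi$ is monotonic. It tends to zero at
infinity and has a positive supremum, so it decreases. This case requires
$\Delta=0$. Indeed,
\begin{equation}
\label{phi2}
\Phi(z)=\frac{4p(z)-(z+J_5)^2}{z(z-J_4)\left(2\sqrt{p(z)}+z+J_5\right)}
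\end{equation}
tends to $-\infty$ as $z\downarrow J_4$ if $\Delta>0$. We have proved the
following rule.

\medskip
{\it The octic $E$ has at most one real root $z_*>J_4$, and it has one
whenever $\Delta\neq0$. If the root exists, the nearest product state is
unique up to a phase, and
\begin{equation}
\label{interior}
P_{max}=\frac{z_*(z_*-J_4)}{2\sqrt{p(z_*)}-z_*-J_5},\qquad
\sqrt{p(z_*)}=\frac{U(z_*)}{V(z_*)} .
\end{equation}
Otherwise
\begin{equation}
\label{endpoint}
\frac1{P_{max}}=\lim_{z\downarrow J_4}\Phi(z).
\end{equation}}

\subsection{Type 1, Type 2 and Type 3}

These types provide a check against Ref.\cite{jung}. In types 1, 2a, 2b and 3b
one has $J_1=J_2=J_5=0$ after a permutation of the qubits. With
$x=\sqrt{z+J_3}$ we get $\Phi=(2x-1)/(x^2-J_3-J_4)$, and its supremum gives
\begin{equation}
\label{easy}
P_{max}=\frac12\left[1+\sqrt{1-4(J_3+J_4)}\right].
\end{equation}

In type 3a ($\lambda_1=\lambda_4=0$) the numerator of Eq.(\ref{phi2}) is
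$z^2(4z+4I_1-1)$. The end point value (\ref{endpoint}) is then
$P_{max}=4\sqrt{I_3}/(4I_1-1)$, the triangle formula of
Refs.\cite{jung,tama07}. The other branch found there, the largest squared
coefficient, corresponds to the root $z_0$ given below for type 4c.

\subsection{Type 4a ($\lambda_4=0$)}

We may assume $\lambda_0\lambda_1\lambda_2\lambda_3\ne0$, since the remaining
cases belong to the previous types. Here $J_4=0$ and $J_5=2\sqrt{I_3}$. The
numerator of $\Phi$ in Eq.(\ref{main}) is $-\lambda_1^2z+O(z^2)$. So
$\Phi\to-\infty$ at the end point and $z_*$ exists. The octic is divisible by
$z^3$, and $z_*$ is the only positive root of
\begin{align}
\label{4a}
z^5&+(4I_1-1)z^4+(4I_1^2+6I_2-I_1-4J_5)z^3
+(12I_1I_2-8I_3-I_2-4I_1J_5)z^2\nonumber\\
&+(9I_2^2-I_3-4I_2J_5)z+4I_3(2I_2-J_5)=0 .
\end{align}
Together with type 3a this covers the whole W class.

\subsection{Type 4b ($\lambda_2=0$ or $\lambda_3=0$)}

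Here $I_3=J_5=0$. After removal of a factor $z^2$ the octic equation reads
\begin{equation}
\label{4b}
\left[z^3+(2I_1+J_4)z^2+3I_2z-I_2J_4\right]^2=z^3(z^2+I_1z+I_2).
\end{equation}

\subsection{Type 4c ($\lambda_1=0$)}

For an arbitrary state the lowest terms of the octic are
\begin{equation}
\label{lowest}
E(z)=\Gamma J_4\left[I_3J_4+(I_2J_4-4I_3)z\right]+O(z^2).
\end{equation}
In this type $\Gamma=0$, so $z^2$ divides $E$. There is one more explicit
root. Put
\begin{equation}
z_0=\lambda_0^2(\lambda_0^2-\lambda_2^2-\lambda_3^2),\qquad
y_0=\lambda_0^2(\lambda_0^2-\lambda_2^2)(\lambda_0^2-\lambda_3^2).
\end{equation}
Then $p(z_0)=y_0^2$ and $p'(z_0)=y_0(3\lambda_0^2-\lambda_2^2-\lambda_3^2)$.
These give $U(z_0)=y_0V(z_0)$, so $E(z_0)=0$. Note that
$z_0-J_4=\lambda_0^2(2\lambda_0^2-1)$.

If $\lambda_0^2\ge1/2$, then $P_{max}=\lambda_0^2$. Indeed this number is both
the squared overlap with $|000\rangle$ and the larger eigenvalue of the
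reduced state of the first qubit. If $\lambda_0^2<1/2$ and $J_4>0$, then
$\Delta=J_4^2(1-2\lambda_0^2)^2>0$. In this case $z_*$ exists and is the only
root above $J_4$ of the quintic
\begin{equation}
\label{4c}
\frac{E(z)}{z^2(z-z_0)} .
\end{equation}

\subsection{Type 5 (real states): $\varphi=0,\pi$}

Again $\Gamma=0$. By Eq.(\ref{lowest}) the rule of section IV B applies with
the sextic $E(z)/z^2$ in place of $E$.

\subsection{Minimal Degrees and Radicals}

It remains to ask whether these equations can be simplified further. Appendix
B shows that their Galois groups are the full symmetric groups: $S_5$ in types
4a and 4c, $S_6$ in types 4b and 5, and $S_8$ for the general state. The
ground field $k$ is the field of rational functions in the free parameters,
which is $\mathbb Q(J_1,\dots,J_5)$ in the general case. The groups $S_5$,
$S_6$ and $S_5$ also occur over $k=\mathbb Q$ for the particular states
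\begin{align}
|\psi_a\rangle&=\left(|000\rangle+|100\rangle+\sqrt2\,|101\rangle
+\sqrt3\,|110\rangle\right)/\sqrt7,\nonumber\\
\label{examples}
|\psi_b\rangle&=\left(|000\rangle+|100\rangle+\sqrt2\,|110\rangle
+|111\rangle\right)/\sqrt5,\\
|\psi_c\rangle&=\left(|000\rangle+\sqrt2\,|101\rangle+\sqrt3\,|110\rangle
+\sqrt2\,|111\rangle\right)/\sqrt8 .\nonumber
\end{align}
These are real states of types 4a, 4b and 4c.

To pass from $z_*$ to $P_{max}$, let the group be $S_d$ with $d\ge5$. By
Eq.(\ref{interior}), $P_{max}\in k(z_*)$. Since $S_{d-1}$ is a maximal
subgroup of $S_d$, the field $k(P_{max})$ is either $k$ or $k(z_*)$. It cannot
be $k$, because $z_*$ is a root of the quartic $F_t$ with $t=P_{max}$. Hence
$k(P_{max})=k(z_*)$. As $S_d$ is not solvable, we obtain the following.

\medskip
{\it On the branch (\ref{interior}) the algebraic degree of $P_{max}$ is
exactly $5$ in types 4a and 4c, $6$ in types 4b and 5, and $8$ in general. In
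none of these cases can $P_{max}$ be expressed by radicals. For each of the
states (\ref{examples}) the number $P_{max}$ cannot be obtained from rational
numbers by arithmetic operations and extraction of roots.}
\medskip

The last statement also excludes formulas that use different radical
expressions in different regions, as the formula for type 3a does.

The minimal equation for $P_{max}$ itself is
\begin{equation}
\label{chi}
\chi(t)\equiv t^{-4}\,\mbox{Disc}_z\,F_t(z)=0 .
\end{equation}
To see this, note that the discriminant of a quartic has degree six in the
coefficients, and hence degree at most $12$ in $t$. For generic $J_i$ and
small $t$, the roots of $F_t$ solve $z(z-J_4)=t(\pm2\sqrt p-z-J_5)$. They form
one pair near $0$ and one pair near $J_4$, and each pair is split at first
order in $t$. So $\chi$ is a nonzero polynomial of degree at most $8$. It
vanishes at $P_{max}$ by Eq.(\ref{double}) when $\Delta>0$, and then for all
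states by continuity.

\begin{center}
\begin{tabular}{c|c|c|c}\hline
Type & conditions & result or equation for $z_*$ & Galois group\\ \hline\hline
1, 2, 3b & $J_1=J_2=J_5=0$ (up to order) & Eq.(\ref{easy}) & solvable\\ \hline
3a & $\lambda_1=\lambda_4=0$ & as in Ref.\cite{jung} & solvable\\ \hline
4a & $\lambda_4=0$ & quintic (\ref{4a}) & $S_5$\\ \hline
4b & $\lambda_2\lambda_3=0$ & sextic (\ref{4b}) & $S_6$\\ \hline
4c & $\lambda_1=0$, $\lambda_0^2\ge1/2$ & $P_{max}=\lambda_0^2$ & trivial\\
   & $\lambda_1=0$, $\lambda_0^2<1/2$ & quintic (\ref{4c}) & $S_5$\\ \hline
5 & $\varphi=0,\pi$ & sextic $E/z^2$ & $S_6$\\ \hline
general & none & octic (\ref{octic}) & $S_8$\\ \hline
boundary & $J_4>0$, no root above $J_4$ & Eq.(\ref{closed}) & solvable\\ \hline
\end{tabular}

\vspace{0.1cm}
Table I: $P_{max}$ for all pure three-qubit states. Where an equation for $z_*$
is listed, $P_{max}$ follows from Eq.(\ref{interior}). The groups refer to
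generic members of each type.
\end{center}

\section{Boundary Type and the Three-Tangle}

\subsection{calculation of $P_{max}$ for $\Delta=0$}

States with $J_4=0$ belong to types 1, 2a, 3a and 4a. We therefore take
$J_4>0$ and $\Delta=0$, which is one condition on five parameters. Write
$y(z)=\sqrt{p(z)}$. Eqs.(\ref{delta}) and (\ref{positive}) give
$J_4+J_5=2y(J_4)$. So $\Phi$ is regular at the end point, with
\begin{equation}
\Phi(J_4)=\frac{2y'(J_4)-1}{J_4},\qquad
\Phi'(J_4)=\frac{J_4\,y''(J_4)-2y'(J_4)+1}{J_4^2}.
\end{equation}

By section IV B, $\Phi$ increases on $(J_4,z_*)$ if $z_*$ exists, and
decreases everywhere if it does not. Thus $z_*$ exists if $\Phi'(J_4)>0$ and
does not exist if $\Phi'(J_4)<0$. For the remaining case note that
Eq.(\ref{partial}) gives $r_2=0$, so the term $i=2$ is absent from
Eq.(\ref{M1}). If $\Phi'(J_4)=0$, the concavity argument of section IV B
applies at $z=J_4$ with $s_2^*=0$ and places the maximum there. Consequently
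the end point case occurs exactly when $J_4\,y''(J_4)\le2y'(J_4)-1$, and then
\begin{equation}
\label{closed}
P_{max}=J_4\left[\sqrt{(J_1+J_4)(J_2+J_4)(J_3+J_4)}\;
\sum_{i=1}^3\frac1{J_i+J_4}-1\right]^{-1}.
\end{equation}

If in addition $\Gamma=0$, the numerator of Eq.(\ref{phi2}) equals
$z(z-J_4)(4z+4I_1+4J_4-1)$. Eq.(\ref{closed}) then becomes
$4\sqrt{p(J_4)}/[4(I_1+2J_4)-1]$, which is the convex-quadrangle formula of
Refs.\cite{jung,tama08}. Thus Eq.(\ref{closed}) extends that formula by one
parameter.

\subsection{range of $P_{max}$ at fixed three-tangle}

The function
\begin{equation}
T(u)=\frac{1-2u}{(1-u+u^2)^2}
\end{equation}
decreases from $1$ to $0$ on $[0,1/2]$, since $T'=-6u(1-u)/(1-u+u^2)^3$. Let
$u_\tau$ be the solution of $T(u)=\tau$ in this interval. We show that
\begin{equation}
\label{tradeoff}
\frac1{2(1+u_\tau^3)}\le P_{max}\le\frac{1+\sqrt{1-\tau}}2
\end{equation}
for all states, and that both bounds are attained for every $\tau\in[0,1]$.
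The lower bound rises from $4/9$ at $\tau=0$ to $1/2$ at $\tau=1$. It
strengthens the inequality $P_{max}\ge4/9$ of Ref.\cite{chen}, and the
averaging step below is a version of the symmetrization used there.

The upper bound is elementary. It follows from $P_{max}\le(1+|\vec r|)/2$ and
$|\vec r|^2=1-4(J_2+J_3+J_4)$, and type 2b attains it.

For the lower bound we may assume $t\equiv P_{max}<1/2$. Let $a,q$ be the
singular values of $X$ at $\vec s=(1,0,0)$, and let $b,c$ be those at
$\vec s=(-1,0,0)$. By Eq.(\ref{frame}),
\begin{align}
2(a^2+q^2)&=1+r_1,& 2aq&=\sqrt K+\sqrt{J_1},\nonumber\\
2(b^2+c^2)&=1-r_1,& 2bc&=\sqrt K-\sqrt{J_1}.
\end{align}
Hence $a^2+b^2+c^2+q^2=1$ and $\tau=16abcq$. For $0\le\xi\le1$, average
$h_t/4\ge0$ over the two points $(2\xi-1,\pm2\sqrt{\xi(1-\xi)},0)$. The result
is
\begin{equation}
\xi^2(t-a^2)(t-q^2)+(1-\xi)^2(t-b^2)(t-c^2)
+\xi(1-\xi)(2t^2-t-2abcq)\ge0 .
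\end{equation}
None of $a^2,b^2,c^2,q^2$ exceeds $t$. Since $\xi$ is arbitrary, we obtain
\begin{equation}
2t^2-t-2abcq+2\sqrt{(t-a^2)(t-b^2)(t-c^2)(t-q^2)}\ge0 .
\end{equation}

Write $(a,b,c,q)=\sqrt t\,(\sin\theta_1,\dots,\sin\theta_4)$ with
$0\le\theta_i\le\pi/2$, so that $\sum_i\sin^2\theta_i=1/t>2$. After division
by $t^2$ the last inequality factorizes as
\begin{equation}
\left[\cos(\theta_1+\theta_2)+\cos(\theta_3+\theta_4)\right]
\left[\cos(\theta_1-\theta_2)+\cos(\theta_3-\theta_4)\right]\ge0 .
\end{equation}
The second bracket is non-negative, and it could vanish only if
$\sum_i\sin^2\theta_i=2$. So the first is non-negative, which means
$\sum_i\theta_i\le\pi$.

Now lower $t$ with $a,b,c,q$ fixed, so that the angles grow. As long as their
sum is at most $\pi$, none of them equals $\pi/2$. Otherwise the other three
would add up to at most $\pi/2$, giving $\sum_i\sin^2\theta_i\le2$. We
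therefore reach a value $t'\le P_{max}$ at which $\sum_i\theta_i=\pi$. At this
value put $x_1=\cos(\theta_2+\theta_3)$, $x_2=\cos(\theta_1+\theta_3)$ and
$x_3=\cos(\theta_1+\theta_2)$. The product-to-sum formulas give
\begin{equation}
\label{trig}
\sum_i\sin^2\theta_i=2-2x_1x_2x_3,\qquad
4\prod_i\sin\theta_i=1-x_1^2-x_2^2-x_3^2+2x_1x_2x_3 .
\end{equation}
Define $u>0$ by $u^3=-x_1x_2x_3$, so that $1/t'=2(1+u^3)$. The inequality of
arithmetic and geometric means gives $\sum_ix_i^2\ge3u^2$. Hence
\begin{equation}
\tau=16\,t'^2\prod_i\sin\theta_i\le\frac{1-3u^2-2u^3}{(1+u^3)^2}=T(u).
\end{equation}
Since $\tau\ge0$, this forces $u\le1/2$ and then $u\le u_\tau$. Therefore
$P_{max}\ge t'\ge1/[2(1+u_\tau^3)]$.

To see that the bound is attained, take $\pi/4\le\theta\le\pi/3$,
$u=-\cos2\theta$ and $t=1/[2(1+u^3)]$, and consider
\begin{equation}
\label{extremal}
\sqrt t\,\left[\sin\theta\,(|100\rangle+|010\rangle+|001\rangle)
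+\sin3\theta\,|111\rangle\right].
\end{equation}
Eq.(\ref{trig}) with the angles $(\theta,\theta,\theta,\pi-3\theta)$ shows
that this state is normalized and has $\tau=T(u)$. We now use the following
result of Refs.\cite{tama08,hilling}. Let
$a|100\rangle+b|010\rangle+c|001\rangle+q|111\rangle$ have non-negative
coefficients, the largest being $a$, and let $a^2\le1/2+bcq/a$. Then $P_{max}$
is the squared circumdiameter of the convex cyclic quadrangle with sides
$a,b,c,q$. For the state (\ref{extremal}) we have $a^2\le1/3$ and the diameter
is $\sqrt t$. So $P_{max}=t$, while $u$ runs over all of $[0,1/2]$. A family
of extremal symmetric states joining the GHZ and W states was obtained
earlier, from a different criterion, in Ref.\cite{twp}.

\section{Conclusion}

Eq.(\ref{main}) expresses the Groverian measure of every pure three-qubit
state through its LU-invariants. To evaluate it one looks for a root of the
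octic (\ref{octic}) above $J_4$. There is at most one, and it gives both
$P_{max}$ and the nearest product state. If there is none, $P_{max}$ has a
closed form.

This completes the table begun in Ref.\cite{jung}. It also explains why that
table stopped after type 3: in each later type the measure is an algebraic
function with a non-solvable Galois group, and the equations given here have
the lowest possible degree. In addition, Eq.(\ref{tradeoff}) gives the exact
extremes of the measure at each value of the three-tangle.

The method relies on reducing the problem to a single Bloch sphere, where one
multiplier certifies the global optimum. For four qubits two spheres remain
and Finsler's lemma no longer applies, so that case needs a further idea.

\appendix

\section{The adapted frame}

Write $\langle q_1|=\alpha\langle0|+\beta\langle1|$. For the state
(\ref{state}),
\begin{equation}
X=\begin{pmatrix}\alpha\lambda_0+\beta\lambda_1e^{i\varphi}&\beta\lambda_2\\
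\beta\lambda_3&\beta\lambda_4\end{pmatrix},\qquad
\det X=\beta\,(\alpha\lambda_0\lambda_4+\beta\delta).
\end{equation}
The two factors of $\det X$ are the overlaps of $\langle q_1|$ with
$|1\rangle$ and with $\lambda_0\lambda_4|0\rangle+\delta|1\rangle$. Therefore
\begin{equation}
2\,\mbox{Tr}X^\dagger X=1+\vec r\cdot\vec s,\qquad
4|\det X|^2=(1+\vec m\cdot\vec s)(K+\vec n\cdot\vec s),
\end{equation}
where, in the standard axes,
\begin{align}
\vec m&=(0,0,-1),\nonumber\\
\vec n&=(2\lambda_0\lambda_4\,\mbox{Re}\,\delta,\
2\lambda_0\lambda_4\,\mbox{Im}\,\delta,\ J_4-J_1),\\
\vec r&=(2\lambda_0\lambda_1\cos\varphi,\ 2\lambda_0\lambda_1\sin\varphi,\
2\lambda_0^2-1).\nonumber
\end{align}
We have $|\vec n|=K$ and $\vec m\cdot\vec n=J_1-J_4$. For $K>0$ there is thus
an orthonormal frame $\hat e_1,\hat e_2,\hat e_3$ with
\begin{equation}
\sqrt K\,\vec m=\sqrt{J_1}\,\hat e_1+\sqrt{J_4}\,\hat e_2,\qquad
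\vec n/\sqrt K=\sqrt{J_1}\,\hat e_1-\sqrt{J_4}\,\hat e_2 .
\end{equation}
This gives Eq.(\ref{frame}). For $K=0$ any frame will do.

From
$2\lambda_0^2\lambda_1\lambda_4\,\mbox{Re}(\delta e^{-i\varphi})
=2\lambda_0^2J_1-J_5$ and
$\mbox{Im}(\delta e^{-i\varphi})=\lambda_2\lambda_3\sin\varphi$ we find
\begin{align}
\vec m\cdot\vec r&=1-2\lambda_0^2,&
\vec n\cdot\vec r&=2\lambda_0^2K+J_1-J_4-2J_5,\nonumber\\
[(\vec m\times\vec n)\cdot\vec r\,]^2&=4\Gamma,&
|\vec r|^2&=1-4(J_2+J_3+J_4).
\end{align}
Since $K\vec m+\vec n=2\sqrt{KJ_1}\,\hat e_1$, the first line gives
Eq.(\ref{r1}). Since $\vec m\times\vec n=\pm2\sqrt{J_1J_4}\,\hat e_3$, the
second line gives $J_1J_4r_3^2=\Gamma$.

Suppose first that $J_1J_4>0$. The right side of Eq.(\ref{partial}) tends to
$4$ at infinity and has at most simple poles at $-J_1$, $0$ and $J_4$. The
residues at the first two are $-(J_1-J_5)^2/(KJ_1)=-r_1^2$ and
$-\Gamma/(J_1J_4)=-r_3^2$. The sum of all three residues is the coefficient of
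$1/z$ at infinity, which is $4I_1-1-4(J_1-J_4)=-|\vec r|^2$. So the residue at
$J_4$ is $-r_2^2$, and Eq.(\ref{partial}) follows.

Finally, for every state
\begin{equation}
R(z)=4-\vec r^{\,T}\left[z+\tfrac12(\vec m\,\vec n^{\,T}
+\vec n\,\vec m^{T})\right]^{-1}\vec r .
\end{equation}
This expression does not refer to the frame, and for $z>J_4$ it is continuous
in $\lambda_i$ and $\varphi$. States with $J_1J_4>0$ are dense, so
Eq.(\ref{partial}) holds for all states.

\section{The Galois groups}

We use the following standard facts\cite{lang}. Suppose that the parameters of
a monic polynomial are given rational values, or that a monic integer
polynomial is reduced modulo a prime. Then the new Galois group is a quotient
of a subgroup of the old one. If the new polynomial has distinct roots, its
group embeds in the old one as a permutation group. In particular, the degrees
of distinct irreducible factors modulo a prime give a cycle type.

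\subsection*{The three examples}

Integer coefficients are obtained by multiplying $z,J_1,\dots,J_4$ by $N^2$
and $J_5$ by $N^3$. The only change in Eq.(\ref{octic}) is that $V$ becomes
$Nz^2+2J_5z-J_4J_5$. For the states (\ref{examples}) take $N=7,5,8$. The
rescaled $(J_1,\dots,J_5)$ are $(6,2,3,0,12)$, $(1,0,2,1,0)$ and
$(6,2,3,2,12)$. In terms of the original $z$, Eqs.(\ref{4a}), (\ref{4b}) and
(\ref{4c}) become
\begin{align}
f_a&=x^5-5x^4-175x^3-996x^2-2196x-1728,& x&=49z,\nonumber\\
f_b&=x^6-11x^5-14x^4+30x^3+8x^2-24x+4,& x&=25z,\\
f_c&=x^5-10x^4-54x^3-66x^2-9x+18,& x&=32z.\nonumber
\end{align}
Direct evaluation gives the following data.
\begin{center}
\begin{tabular}{c|c|c}\hline
 & intervals with a sign change & $(f,f',f'')$\\ \hline
$f_a$ & $(-5,-4)$, $(-4,-3)$, $(18,19)$ & $(-32,-72,-292)$ at $x=-2$\\
$f_b$ & $(-2,-\frac32)$, $(-\frac32,-1)$, $(0,1)$, $(11,12)$
 & $(-6,-23,-162)$ at $x=1$\\
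$f_c$ & $(-3,-2)$, $(0,1)$, $(14,15)$ & $(4,6,52)$ at $x=-1$\\ \hline
\end{tabular}
\end{center}
In each row the last interval corresponds to $z>J_4$, so it contains $z_*$.

A polynomial with only real roots $x_j$ satisfies
$f'^2-ff''=f^2\sum_j(x-x_j)^{-2}\ge0$. The last column violates this in each
case. Hence each polynomial has exactly two non-real roots, and complex
conjugation acts as a transposition. The listed intervals then contain all the
real roots. They contain no integers, so there is no rational root.

The factorizations into irreducible polynomials over finite fields are
\begin{align}
f_a&\equiv x^5-x^2-x+2 &&\pmod 5,\nonumber\\
f_b&\equiv(x-1)(x^5+2x^4+2x+2) &&\pmod 3,\\
f_c&\equiv(x-1)(x^4+x^3+2x^2+x+2) &&\pmod 5.\nonumber
\end{align}
To check irreducibility it suffices to exclude linear and quadratic divisors.
Together with the absence of rational roots, these factorizations show that
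$f_a$, $f_b$ and $f_c$ are irreducible over $\mathbb Q$.

A transitive group of degree five is primitive, and so is a transitive group
of degree six containing a $5$-cycle. A primitive group containing a
transposition is the full symmetric group. The three groups are therefore
$S_5$, $S_6$ and $S_5$.

\subsection*{The generic members of types 4 and 5}

In each of types 4a, 4b and 4c take three of the $\lambda_i^2$ as free
parameters. In type 5 take $J_1,J_3,J_4,J_5$, with $J_2=J_5^2/(4J_1J_3)$. The
corresponding quintics and sextics specialize to $f_a$, $f_b$, $f_c$ and
$f_b$, up to the scaling of the variable. So their groups are also the full
symmetric groups. The two cases of type 4b are related by an exchange of
qubits.

\subsection*{The general state}

We first show that $E$ is irreducible over $\mathbb Q(J_1,\dots,J_5)$.
Otherwise it would be a product of two polynomials in
$\mathbb Q[J_1,\dots,J_5,z]$, both monic and nonconstant in $z$. As a
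polynomial in $J_5$, $E$ is quadratic with discriminant $4pU^2(2z-J_4)^2$,
which is not a square. So one factor is free of $J_5$. It divides the
coefficient $-p\,(2z-J_4)^2$ of $J_5^2$, and thus it vanishes at $z=-J_i$ for
some $i\le3$, or at $z=J_4/2$. However,
\begin{equation}
E(-J_i)=\left[J_i(J_i+J_4)\,p'(-J_i)\right]^2\neq0 .
\end{equation}
Also $E(J_4/2)=U(J_4/2)^2-(J_4/2)^4p(J_4/2)\ne0$, because $p(J_4/2)$ is not a
square. Hence the Galois group of $E$ is transitive.

At the invariants of $|\psi_b\rangle$, $E$ is a constant multiple of
$z^2f_b(25z)$. So $S_6$ is a quotient of a subgroup of the Galois group, whose
order is therefore divisible by $5$. An imprimitive transitive group of degree
eight lies in $S_2\wr S_4$ or $S_4\wr S_2$, of orders $384$ and $1152$.
Neither order is divisible by $5$, so the group is primitive.

Finally, keep $J_1,\dots,J_4$ at these values and give $J_5$ a small nonzero
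rational value. This specialization need not come from a state. By
Eq.(\ref{lowest}), $z=0$ is now a simple root, so the second root near zero is
real. The other six roots remain simple, and exactly two of them are non-real.
Complex conjugation thus supplies a transposition, and the group is $S_8$.

\begin{thebibliography}{99}

\bibitem{geometric} A. Shimony, Ann. N.Y. Acad. Sci. {\bf 755}, 675 (1995);
H. Barnum and N. Linden, J. Phys. A {\bf 34}, 6787 (2001);
T.-C. Wei and P. M. Goldbart, Phys. Rev. A {\bf 68}, 042307 (2003).

\bibitem{biham} O. Biham, M. A. Nielsen and T. J. Osborne,
Phys. Rev. A {\bf 65}, 062312 (2002).

\bibitem{review} L. T. Weinbrenner and O. G\"uhne, {\it Quantifying
entanglement from the geometric perspective}, arXiv:2505.01394.

\bibitem{jung} E. Jung, M.-R. Hwang, D. Park, L. Tamaryan and S. Tamaryan,
{\it Three-qubit Groverian measure}, arXiv:0803.3311.

\bibitem{acin} A. Ac\'in, A. Andrianov, L. Costa, E. Jan\'e, J. I. Latorre and
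R. Tarrach, Phys. Rev. Lett. {\bf 85}, 1560 (2000);
A. Ac\'in, A. Andrianov, E. Jan\'e and R. Tarrach, {\it Three-qubit pure-state
canonical forms}, arXiv:quant-ph/0009107.

\bibitem{tama07} L. Tamaryan, D. Park and S. Tamaryan, {\it Analytic
expressions for geometric measure of three qubit states}, arXiv:0710.0571.

\bibitem{tama08} L. Tamaryan, D. Park, J.-W. Son and S. Tamaryan,
{\it Geometric measure of entanglement and shared quantum states},
arXiv:0803.1040.

\bibitem{hilling} J. J. Hilling and A. Sudbery, {\it The geometric measure of
multipartite entanglement and the singular values of a hypermatrix},
arXiv:0905.2094.

\bibitem{chen} L. Chen, A. Xu and H. Zhu, {\it Computation of geometric
measure of entanglement for pure multiqubit states}, arXiv:0911.1493.

\bibitem{twp} S. Tamaryan, T.-C. Wei and D. Park, {\it Maximally entangled
three-qubit states via geometric measure of entanglement}, arXiv:0905.3791.

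\bibitem{zhang} Z. Zhang, Y. Dai, Y. Dong and C. Zhang, {\it Numerical and
analytical results for geometric measure of coherence and geometric measure of
entanglement}, arXiv:1903.10944.

\bibitem{degree} S. Friedland and G. Ottaviani, Found. Comput. Math. {\bf 14},
1209 (2014); L. Sodomaco, {\it On the product of the singular values of a
binary tensor}, arXiv:1906.05181. For the Hermitian distance degree, studied
by D. Furch\`i, see also N. Ken, arXiv:2602.10737.

\bibitem{ckw} V. Coffman, J. Kundu and W. K. Wootters,
Phys. Rev. A {\bf 61}, 052306 (2000).

\bibitem{song} W. Song, X.-L. Zong and M. Yang, {\it Five-dimensional
compatibility and stratified local-unitary structure of pure three-qubit
states}, arXiv:2609.03864.

\bibitem{finsler} P. Finsler, Comment. Math. Helv. {\bf 9}, 188 (1937);
I. P\'olik and T. Terlaky, SIAM Rev. {\bf 49}, 371 (2007).

\bibitem{golub} G. E. Forsythe and G. H. Golub,
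J. Soc. Indust. Appl. Math. {\bf 13}, 1050 (1965).

\bibitem{loewy} R. Loewy and H. Schneider,
J. Math. Anal. Appl. {\bf 49}, 375 (1975).

\bibitem{lang} S. Lang, {\it Algebra}, 3rd ed. (Springer, New York, 2002),
Ch. VII, \S2.

\end{thebibliography}

\end{document}
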